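\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A nonlocal obstacle problem beyond convexity]{Liouville type results and a starshaped counterexample for a nonlocal obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

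\begin{abstract}
We study the solutions and super-solutions, tending to $1$ at infinity, of
$$\int_{\R^N\setminus K}J(x-y)\big(u(y)-u(x)\big)\,\D y+f(u(x))=0,\qquad x\in\R^N\setminus K.$$
Brasseur, Coville, Hamel and Valdinoci proved that $u\equiv1$ when the compact set $K$ is convex, and conjectured the same for starshaped $K$. We disprove this conjecture in every dimension $N\ge2$, with a smooth obstacle and a continuous solution, for every radially non-increasing kernel with at least stretched exponential decay. On the other hand, we prove that continuous super-solutions are constant outside every starshaped obstacle if $J$ has a heavy enough tail or if $\int_0^1f$ exceeds an explicit threshold. We also extend the convex theorem to all nonlinearities with $\int_s^1f\ge0$ for every $s$, a condition which is sharp, and we prove a Liouville theorem for obstacles whose complement is swept by a ball of explicit radius.
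\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A population that invades a habitat containing an inaccessible region may or may not fill all the available space. For bistable models, the outcome is governed by a Liouville type property: invasion is complete if the only steady state that is saturated far from the obstacle is the constant one. For Brownian dispersal, this property holds around every starshaped obstacle.

This paper deals with dispersal by jumps, for which the property has been known around convex and nearly convex obstacles. We enlarge the classes of nonlinearities and of obstacles for which it holds, and we show that around starshaped obstacles it depends on the tail of the jump distribution. The precise statements are in Section~\ref{S:main}.

\subsection{The problem and earlier work}

Let $N\ge2$, let $K\subset\R^N$ be compact and let $\Omega:=\R^N\setminus K$. We consider
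\begin{equation}\label{P}
\left\{\begin{array}{rl}
Lu+f(u)=0&\text{in }\Omega,\\[2pt]
0\le u\le1&\text{in }\Omega,\\[2pt]
u(x)\to1&\text{as }|x|\to+\infty,
\end{array}\right.
\qquad Lu(x):=\int_\Omega J(x-y)\big(u(y)-u(x)\big)\,\D y.
\end{equation}

In the local counterpart of \eqref{P}, $L$ is the Neumann Laplacian. For bistable $f$ with $\int_0^1f>0$, Berestycki, Hamel and Matano \cite{BHM} proved that $u\equiv1$ if $K$ is starshaped or directionally convex, and they constructed an obstacle for which this fails. Their Liouville theorem was extended to small perturbations of these obstacles by Bouhours \cite{Bou}, and an analogous result for large dilations of smooth obstacles is due to Guo, Hamel and Sheng \cite{GHS}.

Problem \eqref{P} was introduced by Brasseur, Coville, Hamel and Valdinoci \cite{BCHV}. They assume that $f\in C^1$, $f(0)\ge0$, $f'(1)<0$, that $J$ is positive on an annulus, and that
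\begin{equation}\label{front}
\begin{array}{c}
\text{there is an increasing }\phi\in C(\R)\text{ with }\phi(-\infty)=0,\ \phi(+\infty)=1\\[2pt]
\text{and }J_1*\phi-\phi+f(\phi)\ge0\text{ in }\R,
\end{array}
\end{equation}
where $J_1$ is the one-dimensional marginal of $J$. For convex $K$, they prove that continuous super-solutions are identically $1$ \cite[Theorem~2.2]{BCHV}, and so are measurable solutions if $\max f'<1/2$ \cite[Theorem~2.3]{BCHV}. They also treat small H\"older deformations of convex sets. In \cite[Remark~2.7]{BCHV} they conjecture that their Theorem~2.3 holds for all starshaped obstacles.

Later, Brasseur and Coville \cite{BC1} constructed continuous non-constant solutions outside a simply connected obstacle. That obstacle is an annulus pierced by a narrow channel, and it is not starshaped. In \cite{BC2} they related the Liouville property to the large time behaviour of fronts, and extended results of \cite{BCHV} to kernels depending on non-Euclidean distances; see also \cite{QLS} for fronts in this setting. To our knowledge, the starshaped case has remained open.

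\subsection{General assumptions, notations and definitions}

Our standing assumptions are
\begin{equation}\label{H}
\left\{\begin{array}{l}
J\in L^1(\R^N)\text{ is non-negative and radially symmetric, with }\int_{\R^N}J=1,\\[2pt]
f\in C([0,1])\text{ and }f(1)=0.
\end{array}\right.
\end{equation}
We call $f$ \emph{bistable} if $f\in C^1([0,1])$ and, for some $\theta\in(0,1)$,
\begin{equation}\label{bist}
\begin{array}{c}
f(0)=f(\theta)=f(1)=0,\qquad f<0\text{ in }(0,\theta),\qquad f>0\text{ in }(\theta,1),\\[2pt]
f'(1)<0,\qquad \int_0^1f>0.
\end{array}
\end{equation}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $a^+=a\vee0$. The measure of a set $E$ is $|E|$, and $\langle v\rangle_E$ is the average of $v$ over $E$. We set
$$\JJ(x):=\int_\Omega J(x-y)\,\D y,\qquad J_1(t):=\int_{\R^{N-1}}J(t,y')\,\D y',\qquad W(s):=\int_s^1f,$$
and
\begin{equation}\label{kappa}
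\kappa_f:=\inf\Big\{\frac{2W(s)}{(1-s)^2}\,;\ s\in[0,1),\ f(s)\le0\Big\},
\end{equation}
with $\inf\emptyset=+\infty$. If $f$ is bistable, then $W$ is positive and increasing in $[0,\theta]$, so that
$$\kappa_f=2\int_0^1f.$$

A \emph{super-solution} is a measurable function $u:\Omega\to[0,1]$ such that $Lu+f(u)\le0$ a.e.\ in $\Omega$ and $u(x)\to1$ as $|x|\to+\infty$. We call it \emph{continuous} if it extends continuously to $\overline\Omega$. It is then uniformly continuous, and the inequality holds everywhere in $\overline\Omega$.

\begin{definition}
Let $R>0$. The obstacle $K$ is \emph{$R$-accessible} if for every $x\in\overline\Omega$ there is a continuous path $\xi:[0,+\infty)\to\R^N$ such that $x\in\overline{B_R(\xi(0))}$, $B_R(\xi(t))\subset\Omega$ for all $t\ge0$, and $|\xi(t)|\to+\infty$ as $t\to+\infty$.
\end{definition}

\begin{definition}
Let $A$ be a real $N\times N$ matrix with trace $1$. The obstacle $K$ is \emph{$A$-starshaped} if, for a suitable choice of the origin, $e^{tA}\Omega\subset\Omega$ for all $t\ge0$.
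\end{definition}

The choice $A=\mathrm{Id}/N$ gives the starshaped obstacles. The choice $A=e\otimes e$, with $|e|=1$, gives the directionally convex obstacles of \cite{BHM}.

\section{Main results}\label{S:main}

In the first two theorems, the super-solution $u$ is subject to the alternative
\begin{equation}\label{R}
u\text{ is continuous,}\qquad\text{or}\qquad s\mapsto s-f(s)\text{ is strictly increasing in }[0,1].
\end{equation}
In particular, no regularity is required of $u$ when $f\in C^1$ and $f'<1$.

\subsection{A sharp Liouville type result for convex obstacles}

\begin{theorem}\label{T:convex}
Let $K$ be compact and convex. Assume \eqref{H} and
\begin{equation}\label{Wpos}
\int_s^1f\ge0\quad\text{for all }s\in[0,1].
\end{equation}
Then every super-solution satisfying \eqref{R} is equal to $1$ a.e.\ in $\Omega$.
\end{theorem}

\begin{prop}\label{P:sharp}
Assume \eqref{H} and suppose that \eqref{Wpos} fails. Then, for every compact set $K$, there is a super-solution which is not a.e.\ equal to $1$.
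\end{prop}

Thus, for convex $K$ and $f'<1$, condition \eqref{Wpos} is necessary and sufficient for all super-solutions to be trivial.

Theorem~\ref{T:convex} contains Theorems~2.2 and~2.3 of \cite{BCHV}, because \eqref{front} implies \eqref{Wpos} (Remark~\ref{R:front}). The inclusion is strict. For example, \eqref{front} forces $f\ge-1$, so it fails for all large multiples of a bistable function, whereas \eqref{Wpos} holds for them. Moreover, the conditions on $f(0)$, on $f'(1)$ and on the positivity set of $J$ are removed, and in the measurable case the bound $1/2$ on $f'$ is replaced by $1$.

\subsection{Liouville type properties for non-convex obstacles}

For $R>0$, set
$$h(R):=\frac1{|B_R|}\int_{B_R}\int_{\R^N\setminus B_R}J(x-y)\,\D y\,\D x=\int_{\R^N}J(z)\,\frac{|B_R\setminus B_R(z)|}{|B_R|}\,\D z.$$
By dominated convergence, $h(R)\to0$ as $R\to+\infty$. Also $h(R)\le\frac{\omega_{N-1}}{\omega_NR}\int J(z)|z|\,\D z$, where $\omega_k$ is the volume of the unit ball of $\R^k$.

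\begin{theorem}\label{T:ball}
Assume \eqref{H}. Let $K$ be $R$-accessible for some $R>0$ such that $h(R)<\kappa_f$. Then every super-solution satisfying \eqref{R} is equal to $1$ a.e.\ in $\Omega$.
\end{theorem}

For bistable $f$, it is enough that
$$R>\frac{\omega_{N-1}\int_{\R^N}J(z)|z|\,\D z}{2\,\omega_N\int_0^1f}.$$
Convex sets are $R$-accessible for every $R$. A compact set with $C^2$ boundary and connected complement is $R$-accessible for all small $R$. Hence, when $\kappa_f>0$, Theorem~\ref{T:ball} applies to all its large dilations, however far it is from being convex. This is a nonlocal analogue of the result of \cite{GHS} mentioned above.

Our next result imposes no restriction on the width of the indentations of $K$. For a matrix $A$ with trace $1$, set
\begin{equation}\label{Lambda}
\Lambda_A(J):=\liminf_{t\to0^+}\frac1t\int_{\R^N}\big(e^{-2t}J(e^{-tA}z)-J(z)\big)^+\D z.
\end{equation}
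If $J\in W^{1,1}(\R^N)$ and $|z||\nabla J|\in L^1(\R^N)$, then $\Lambda_A(J)=\int(-2J-Az\cdot\nabla J)^+\D z$.

\begin{theorem}\label{T:star}
Assume \eqref{H}. Let $K$ be $A$-starshaped and suppose that $\Lambda_A(J)<\kappa_f$. Then every continuous super-solution is identically equal to $1$.

In particular, this holds for every starshaped $K$ and every bistable $f$ if $|z|^{2N}J(z)$ is a non-decreasing function of $|z|$.
\end{theorem}

The last assertion covers the multiples of $(1+|z|^2)^{-p/2}$ with $N<p\le2N$. The general criterion also applies to thin tails. For the standard Gaussian kernel in $\R^2$, one has $\Lambda_{\mathrm{Id}/2}(J)=\int J(z)(|z|^2/2-2)^+\D z=e^{-2}$. So the conclusion holds for all starshaped obstacles if $f$ is bistable and $\int_0^1f>e^{-2}/2$, for instance if $f(s)=\frac32s(1-s)(s-\frac15)$.

We recall the following regularity result \cite[Lemma~3.2]{BCHV}. If $f\in C^1([0,1])$ and
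\begin{equation}\label{flat}
\max_{[0,1]}f'<\inf_\Omega\JJ,
\end{equation}
then every measurable $u:\Omega\to[0,1]$ with $Lu+f(u)=0$ a.e.\ has a uniformly continuous representative in $\overline\Omega$, which is Lipschitz if $J\in W^{1,1}(\R^N)$. Under \eqref{flat}, Theorem~\ref{T:star} therefore applies to all measurable solutions.

\begin{remark}
Continuity cannot simply be dropped from Theorem~\ref{T:star}. Let $f$ be bistable, let $\Gamma$ be an open cone with vertex $0$, and let $K=\overline{B_1}\cup(\overline{B_{2\rho}}\setminus\Gamma)$. If $\rho$ is large and then $\Gamma$ is thin enough, we have $\JJ\le-f(\theta/2)$ in $\Omega\cap B_\rho$. The function equal to $\theta/2$ in $\Omega\cap B_\rho$ and to $1$ elsewhere is then a super-solution.
\end{remark}

\subsection{Failure of the Liouville property for starshaped obstacles}

One might expect discontinuities to be the only obstruction around starshaped obstacles. Our last result shows that they are not.

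\begin{theorem}\label{T:counter}
Let $N\ge2$, assume \eqref{H}, and let $f$ be bistable. Suppose that $J$ is radially non-increasing and that
\begin{equation}\label{thin}
\int_{\R^N}J(z)\,e^{|z|^\gamma}\D z<+\infty\quad\text{for some }\gamma>0.
\end{equation}
Then, for some arbitrarily small values of $\eps>0$, there are a starshaped obstacle
$$K=\big\{r\omega\,;\ \omega\in\Sp,\ 0\le r\le\Phi(\omega)\big\},\qquad\Phi\in C^\infty\big(\Sp,(0,+\infty)\big),$$
with $2\eps\max_{[0,1]}f'<\inf_\Omega\JJ$, and a uniformly continuous $u:\overline\Omega\to[0,1]$ such that
$$Lu+\eps f(u)=0\ \text{ in }\overline\Omega,\qquad\lim_{|x|\to+\infty}u(x)=1,\qquad\min_{\overline\Omega}u<\theta.$$
If $J$ is compactly supported, this holds for all small enough $\eps>0$.
\end{theorem}

Take for instance a Gaussian kernel and $f(s)=s(1-s)(s-\theta)$ with $\theta<1/2$. Then $\eps\max f'<1/2$, and $(J,\eps f)$ satisfies \eqref{front} by \cite{BFRW} (see \cite[Section~1.2]{BCHV}). All hypotheses of \cite[Theorem~2.3]{BCHV} other than convexity are met, so \emph{the conjecture of \cite{BCHV} is false}. The solution is even Lipschitz continuous. By \cite{BHM}, no such example exists for the Laplacian.

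Theorems~\ref{T:star} and~\ref{T:counter} complement each other. Under \eqref{flat}, the Liouville property holds for all starshaped obstacles and all bistable nonlinearities if $|z|^{2N}J$ is radially non-decreasing, and it does not if $J$ is radially non-increasing and satisfies \eqref{thin}. Theorem~\ref{T:star} also shows that $\eps$ cannot be arbitrary in Theorem~\ref{T:counter}. We do not settle the case of intermediate tails, such as $|z|^{-p}$ with $p>2N$, and we do not claim that the thresholds $h(R)$ and $\Lambda_A(J)$ are optimal.

\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{S:aux} contains a regularisation lemma and two lemmas on the energy. The second of these replaces the usual comparison with sub-solutions. Theorem~\ref{T:convex} and Proposition~\ref{P:sharp} are proved in Section~\ref{S:convex}, Theorem~\ref{T:ball} in Section~\ref{S:ball} and Theorem~\ref{T:star} in Section~\ref{S:star}. The counterexample is constructed in Section~\ref{S:counter}.

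\section{Some auxiliary results}\label{S:aux}

We assume \eqref{H} from now on. The convolution of $J$ with a bounded function is uniformly continuous, a fact which we use without further mention.

\subsection{Filling in the obstacle}

\begin{lemma}\label{L:fill}
Let $u$ be a super-solution satisfying \eqref{R}, and suppose that $m:=\operatorname{ess\,inf}_\Omega u<1$. Then $f(m)\le0$, and there is a uniformly continuous $w:\overline\Omega\to[m,1]$ such that $\min w=m$, $w(x)\to1$ as $|x|\to+\infty$, and
\begin{equation}\label{fill}
J*\tilde w-w+f(w)\le0\quad\text{in }\overline\Omega,\qquad\text{where }\tilde w:=w\text{ in }\Omega,\ \ \tilde w:=m\text{ in }K.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde u$ be the extension of $u$ by $m$ in $K$. Almost everywhere in $\Omega$,
$$J*\tilde u-u=Lu+(m-u)(1-\JJ)\le Lu\le-f(u).$$
If $u$ is continuous, we take $w=u$. Otherwise $g(s):=s-f(s)$ is strictly increasing, with $g(1)=1$, and we set
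$$w:=g^{-1}\big(g(m)\vee(J*\tilde u)\big).$$
This function is uniformly continuous and tends to $1$ at infinity. Since $J*\tilde u\le g(u)$, we have $m\le w\le u$ a.e.\ in $\Omega$. Hence $\min_{\overline\Omega}w=m$ and $J*\tilde w\le J*\tilde u\le g(w)$, which is \eqref{fill}. In both cases, \eqref{fill} at a minimum point of $w$ gives $f(m)\le0$, because $J*\tilde w\ge m$.
\end{proof}

\subsection{Minimisation and truncation}

Let $\mathcal D$ be either $\Omega$ or $\R^N$, and let $L_{\mathcal D}$ be defined as $L$, with $\mathcal D$ in place of $\Omega$. Given $G\in C^1([0,1])$, set
\begin{equation}\label{energy}
Q(v):=\int_{\mathcal D}\int_{\mathcal D}J(x-y)\big(v(x)-v(y)\big)^2\D x\,\D y,\qquad\E(v):=\frac14Q(v)+\int_{\mathcal D}G(v).
\end{equation}
Fix $a\in[0,1]$ with $G(a)=0$. Then $\E(v)$ is finite for every measurable $v:\mathcal D\to[0,1]$ equal to $a$ outside a bounded set. The derivative of $\E$ at $v$, in an admissible bounded direction $\psi$ with bounded support, is
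\begin{equation}\label{var}
-\int_{\mathcal D}\psi\,\big(L_{\mathcal D}v-G'(v)\big).
\end{equation}

\begin{lemma}\label{L:min}
Let $B$ be a ball and let $0\le a_1\le a\le a_2\le1$. Then $\E$ attains its minimum among the measurable functions $v:\mathcal D\to[a_1,a_2]$ equal to $a$ outside $B$. A minimiser satisfies $L_{\mathcal D}v\ge G'(v)$ a.e.\ in $B\cap\{v>a_1\}$ and $L_{\mathcal D}v\le G'(v)$ a.e.\ in $B\cap\{v<a_2\}$.
\end{lemma}

\begin{proof}
We use a standard lattice argument. On this class of functions, $\E$ has a finite infimum $e$, is continuous under a.e.\ convergence, and satisfies
$$\E(v\vee v')+\E(v\wedge v')\le\E(v)+\E(v').$$
Hence $\E(v\vee v')-e\le(\E(v)-e)+(\E(v')-e)$. Choose $v_k$ with $\E(v_k)\le e+2^{-k}$. Then $\E(v_k\vee\dots\vee v_l)\le e+2^{1-k}$ for $l\ge k$. Letting $l\to+\infty$ and then $k\to+\infty$, we see that $\limsup_kv_k$ is a minimiser. The two inequalities follow from \eqref{var} with $\psi=(a_1-v)\one_Z$ and $\psi=(a_2-v)\one_Z$, where $Z\subset B\cap\mathcal D$ is an arbitrary measurable set.
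\end{proof}

The next lemma says that, for a slightly lowered nonlinearity, cutting off a small excess over a super-solution decreases the energy.

\begin{lemma}[Truncation]\label{L:trunc}
Let $\eta>0$ and suppose that $G'=\eta-f$. Let $\delta>0$ be such that $|f(s)-f(s')|\le\eta/2$ whenever $|s-s'|\le\delta$. Let $u,v:\mathcal D\to[0,1]$ be measurable, and suppose that, outside a bounded set, $v=a\le u$. If $v\le u+\delta$ a.e., and $L_{\mathcal D}u+f(u)\le0$ a.e.\ in $\{v>u\}$, then
$$\E(v\wedge u)\le\E(v)-\frac\eta2\int_{\mathcal D}(v-u)^+.$$
\end{lemma}

\begin{proof}
Set $\psi=(v-u)^+$ and $z=v\wedge u=v-\psi$. We have $z\le u$, with equality where $\psi>0$. Hence $L_{\mathcal D}z\le L_{\mathcal D}u\le-f(u)$ a.e.\ in $\{\psi>0\}$. Expanding the square gives
$$\frac14Q(v)-\frac14Q(z)\ge-\int_{\mathcal D}\psi\,L_{\mathcal D}z\ge\int_{\mathcal D}\psi f(u).$$
Where $\psi>0$, we also have $G(v)-G(z)=\int_u^v(\eta-f)\ge\psi\,(\eta/2-f(u))$. We integrate this inequality and add it to the previous one.
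\end{proof}

\section{The case of convex obstacles}\label{S:convex}

As in \cite{BCHV}, we start from a half-space through a minimum point. Instead of sliding a front, we then reduce the problem to one dimension and use an integral identity of the kind that determines the sign of the speed of a travelling wave \cite{BFRW}.

Set $\chi(s):=\operatorname{sgn}(s)\int_{|s|}^{+\infty}J_1$. This function is odd and bounded. If $V:\R\to\R$ is bounded, continuous and non-decreasing, Fubini's theorem gives
\begin{equation}\label{chi}
J_1*V(t)-V(t)=\int_\R\chi(s-t)\,\D V(s),\quad\text{hence}\quad\int_\R(J_1*V-V)\,\D V=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:convex}]
Suppose that $m:=\operatorname{ess\,inf}u<1$, and let $w$ be given by Lemma~\ref{L:fill}. We will show that $\int_m^1f<0$.

\medskip\noindent\emph{Step 1: a one-dimensional super-solution.}
The set $Z:=\{x\in\overline\Omega\,;\ w(x)=m\}$ is compact and non-empty. Since $K$ is convex, there is an open half-space $H\subset\Omega$ whose closure meets $Z$. Among the half-spaces contained in $H$ with this property, we take the smallest. After a rigid motion, we may thus assume that
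$$H=\{x_1>0\}\subset\Omega,\qquad Z\cap H=\emptyset,\qquad Z\cap\partial H\ne\emptyset.$$
Define
$$V(t):=\inf_{x_1\ge t}w(x)\ \text{ for }t\ge0,\qquad V(t):=m\ \text{ for }t<0.$$
The function $V$ is non-decreasing, and it is continuous because $w$ is uniformly continuous and $V(0)=m$. Since $w\to1$ at infinity, the infimum is attained whenever $V(t)<1$, and $V(+\infty)=1$. In particular $V(t)>m$ for $t>0$. Finally, $\tilde w(y)\ge V(y_1)$ for all $y\in\R^N$.

We claim that
$$\Gamma:=J_1*V-V+f(V)\le0\quad\text{in }[0,+\infty).$$
This is clear where $V=1$. If $V(t)<1$, pick $x$ with $x_1\ge t$ and $w(x)=V(t)$. Then $J_1*V(t)\le J_1*V(x_1)\le J*\tilde w(x)$, and \eqref{fill} gives $\Gamma(t)\le0$.

\medskip\noindent\emph{Step 2: strict inequality at the origin.}
Let $x$ be a point of $Z\cap\partial H$ with maximal second coordinate. The support of the measure $J(z)\,\D z$ contains a sphere $\partial B_r$ with $r>0$. The point $\bar x:=x+re_2$ lies in $\partial H\setminus Z$, so $w(\bar x)>m=V(0)$. Hence $w(y)>V(y_1)$ in $H\cap B_\rho(\bar x)$ for some $\rho>0$. This open set meets $\partial B_r(x)$, so it has positive measure for $J(x-y)\,\D y$. It follows that $J_1*V(0)<J*\tilde w(x)$, and \eqref{fill} gives $\Gamma(0)<0$.

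\medskip\noindent\emph{Step 3: conclusion.}
The measure $\D V$ is carried by $[0,+\infty)$ and gives positive mass to every neighbourhood of $0$. Since $\Gamma$ is continuous, Steps~1 and~2 and \eqref{chi} yield
$$0>\int_\R\Gamma\,\D V=\int_\R f(V)\,\D V=\int_m^1f.$$
This contradicts \eqref{Wpos}.
\end{proof}

\begin{remark}\label{R:front}
Suppose that \eqref{front} holds. Integrating against $\D\phi$ over $(\tau,+\infty)$, and using \eqref{chi} and the oddness of $\chi$, we get
$$\int_{\phi(\tau)}^1f\ge\int_{t>\tau}\int_{s<\tau}\chi(t-s)\,\D\phi(s)\,\D\phi(t)\ge0\quad\text{for all }\tau\in\R.$$
So \eqref{Wpos} holds, and in particular $f(1)\ge0$. If $f(1)>0$ there is no super-solution, since $Lu\to0$ at infinity. Hence the condition $f(1)=0$ in \eqref{H} is no restriction in the setting of \cite{BCHV}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{P:sharp}]
Let $s\in[0,1)$ satisfy $W(s)<0$. We apply Lemma~\ref{L:min} with $\mathcal D=\Omega$, $G=W$, $a=1$, $[a_1,a_2]=[0,1]$ and $B=B_\rho\supset K$. The function equal to $s$ in $\Omega\cap B_\rho$ and to $1$ elsewhere has energy at most
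$$\tfrac12h(\rho)|B_\rho|+W(s)\big(|B_\rho|-|K|\big),$$
which is negative for large $\rho$. So a minimiser $u$ is not a.e.\ equal to $1$. It satisfies $Lu+f(u)\le0$ a.e.\ in $\{u<1\}$ by Lemma~\ref{L:min}, and in $\{u=1\}$ because $f(1)=0$.
\end{proof}

\section{The case of accessible obstacles}\label{S:ball}

Sliding a compactly supported sub-solution along a path is classical for the Laplacian; see for instance \cite{BHM2}. Minimisers in large balls were used for the present problem in \cite[Section~6]{BCHV}, under additional assumptions on $J$ and $f$. In our setting the minimiser may be discontinuous, and we slide it by means of Lemma~\ref{L:trunc}.

\begin{proof}[Proof of Theorem~\ref{T:ball}]
Suppose that $m:=\operatorname{ess\,inf}u<1$. Let $w$ be given by Lemma~\ref{L:fill}, and let $x_0\in\overline\Omega$ satisfy $w(x_0)=m$. Let $\xi$ be a path associated with $x_0$. By restarting it at the last time when $x_0\in\overline{B_R(\xi(t))}$, we may assume that $|x_0-\xi(0)|=R$.

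\medskip\noindent\emph{Step 1: a minimiser.}
Since $f(m)\le0$ and $h(R)<\kappa_f$, we have $\int_m^1f>\frac12h(R)(1-m)^2$. Choose $b\in(m,1)$ and $\eta>0$ such that $G(s):=\int_m^s(\eta-f)$ satisfies
$$G(b)+\tfrac12h(R)(b-m)^2<0.$$
Let $\E$ be given by \eqref{energy} with $\mathcal D=\R^N$. By Lemma~\ref{L:min}, $\E$ has a minimiser $v$ among the functions with values in $[m,b]$ that are equal to $m$ outside $B_R$, and
\begin{equation}\label{subsol}
J*v-v+f(v)\ge\eta\quad\text{a.e.\ in }\{v>m\}.
\end{equation}
The last choice of $b$ and $\eta$ says that $\E(m+(b-m)\one_{B_R})<0$, so $v$ is not a.e.\ equal to $m$.

Let $p$ be a point of maximal norm in the essential support of $v-m$, and let $R':=|p|\in(0,R]$. Rotations of $v$ are also minimisers, so we may assume that $p=(R'/R)(x_0-\xi(0))$. We extend $\xi$ to $[-1,0]$ as an affine function with $\xi(-1)=x_0-p$. Then $|\xi(t)-\xi(0)|\le R-R'$ for $t\in[-1,0]$, and therefore
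$$B_{R'}(\xi(t))\subset\Omega\quad\text{for all }t\ge-1.$$

\medskip\noindent\emph{Step 2: sliding.}
Set $v_t:=v(\cdot-\xi(t))$. We claim that $v_t\le\tilde w$ a.e.\ for every $t\ge-1$. This holds for large $t$, since $v\le b<1$ and $w\to1$ at infinity.

Let $\delta$ be as in Lemma~\ref{L:trunc}, and let $\rho>0$ be such that $|w(x)-w(y)|\le\delta$ whenever $x,y\in\overline\Omega$ and $|x-y|\le\rho$. Suppose that $v_t\le\tilde w$ a.e.\ and that $|\xi(t')-\xi(t)|\le\rho$. For a.e.\ $x\in B_{R'}(\xi(t'))$, the point $y=x+\xi(t)-\xi(t')$ lies in $B_{R'}(\xi(t))$, and
$$v_{t'}(x)=v_t(y)\le w(y)\le w(x)+\delta.$$
Almost everywhere outside this ball, $v_{t'}=m\le\tilde w$. By \eqref{fill} and Lemma~\ref{L:trunc},
$$\E(v_{t'}\wedge\tilde w)\le\E(v_{t'})-\frac\eta2\int_{\R^N}(v_{t'}-\tilde w)^+.$$
But $v_{t'}\wedge\tilde w$ is a competitor in the translated problem, of which $v_{t'}$ is a minimiser. Hence $v_{t'}\le\tilde w$ a.e. The claim follows in finitely many steps.

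\medskip\noindent\emph{Step 3: conclusion.}
Set $\bar v:=v_{-1}$. The point $x_0$ belongs to the essential support of $\bar v-m$. So there are points $x_k\in\Omega$, converging to $x_0$, at which $m<\bar v\le w$ and the inequality in \eqref{subsol} holds for $\bar v$. Since $w(x_k)\to m$, we get in the limit
$$\eta\le J*\bar v(x_0)-m+f(m)\le J*\tilde w(x_0)-w(x_0)+f(w(x_0)).$$
This contradicts \eqref{fill}.
\end{proof}

\section{The case of starshaped obstacles}\label{S:star}

The proof is a Pohozaev type scaling argument. Monotonicity conditions on the kernel along rays were used in this way by Ros-Oton and Serra \cite{RS}, for Dirichlet problems in bounded starshaped domains. No identity is available for super-solutions, so we alternate small dilations with truncations.

\begin{proof}[Proof of Theorem~\ref{T:star}]
Suppose that $m:=\min_{\overline\Omega}u<1$. At a minimum point $Lu\ge0$, so $f(m)\le0$. Fix $k$ with $\Lambda_A(J)<k<\kappa_f$. Then $k>0$ and $\int_m^1f>\frac k2(1-m)^2$.

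\medskip\noindent\emph{Step 1: choice of the potential.}
For a small enough $\eta>0$, the function
$$P(s):=\int_m^s(f-\eta)-\frac k2(s-m)^2$$
satisfies $P(1)>0=P(m)$ and $P'(1)<0$. So it attains its maximum over $[m,1]$ at some $b\in(m,1)$. Set $G(s):=\int_b^s(\eta-f)$. For $s\in[m,b]$,
\begin{equation}\label{coerc}
G(s)=P(b)-P(s)+\frac k2\big((b-m)^2-(s-m)^2\big)\ge\frac k2(b-s)^2.
\end{equation}
Let $\E$ be given by \eqref{energy} with $\mathcal D=\Omega$. Let $\mathcal C$ be the set of measurable $v:\Omega\to[m,b]$ such that $v\le u$ in $\Omega$ and $v=b$ outside a bounded set. This set contains $u\wedge b$. For every $v\in\mathcal C$,
\begin{equation}\label{mass}
\E(v)\ge0\qquad\text{and}\qquad\int_\Omega(b-v)^2\ge c_0:=\int_\Omega\big((b-u)^+\big)^2>0.
\end{equation}

\medskip\noindent\emph{Step 2: dilation.}
Let $\delta$ be as in Lemma~\ref{L:trunc}, and set $J_t(z):=e^{-2t}J(e^{-tA}z)$. By \eqref{Lambda}, and since $u$ is continuous and tends to $1$ at infinity, we can fix a small $t>0$ such that
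$$c_1:=\tfrac12\big((1-e^{-t})k-\|(J_t-J)^+\|_{L^1}\big)>0\qquad\text{and}\qquad u(e^{tA}x)\le u(x)+\delta\ \text{ in }\Omega.$$
For $v\in\mathcal C$, the function $v_t(x):=v(e^{tA}x)$ is well defined in $\Omega$. We change variables, using $\det e^{tA}=e^t$ and $e^{tA}\Omega\subset\Omega$. Since $(v(x)-v(y))^2\le(b-v(x))^2+(b-v(y))^2$, we get
$$Q(v_t)\le\int_\Omega\int_\Omega J_t(x-y)\big(v(x)-v(y)\big)^2\D x\,\D y\le Q(v)+2\|(J_t-J)^+\|_{L^1}\int_\Omega(b-v)^2.$$
Similarly, by \eqref{coerc},
$$\int_\Omega G(v_t)\le e^{-t}\int_\Omega G(v)\le\int_\Omega G(v)-(1-e^{-t})\frac k2\int_\Omega(b-v)^2.$$
Together with \eqref{mass}, this gives $\E(v_t)\le\E(v)-c_0c_1$.

\medskip\noindent\emph{Step 3: conclusion.}
We have $v_t\le u+\delta$ in $\Omega$ and $v_t\wedge u\in\mathcal C$. By Lemma~\ref{L:trunc},
$$\E(v_t\wedge u)\le\E(v_t)\le\E(v)-c_0c_1.$$
Since $c_0c_1>0$ does not depend on $v$, iteration contradicts the fact that $\E\ge0$ in $\mathcal C$. Hence $u\equiv1$.

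Finally, if $|z|^{2N}J(z)$ is radially non-decreasing and $A=\mathrm{Id}/N$, then $J_t\le J$ for all $t>0$. Thus $\Lambda_A(J)=0$, while $\kappa_f>0$ for bistable $f$.
\end{proof}

\section{Construction of a starshaped counterexample}\label{S:counter}

We obtain the solution as a local minimiser of the energy. This is the strategy used for dumbbell domains by Matano \cite{Mat}, and for obstacles enclosing a cavity in \cite{BHM,BC1}. A starshaped obstacle has no cavity with a narrow entrance, and a different mechanism is needed.

Let us describe it informally. We cut into a large ball one wide radial channel and a comb of many thin ones. The comb has a large volume, but diffusion along it is slow. Near the bottom, the wide channel is within jumping distance of the comb, and it keeps $u$ almost constant there. Further out, the channels have moved apart and the wide one is out of range. The bottom of the comb thus behaves as a large, well mixed reservoir that is poorly connected to the exterior.

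\subsection{The parameters and the obstacle}

Write $J(z)=j(|z|)$, with $j$ non-increasing, and set
$$T(r):=\int_{|z|\ge r}J(z)\,\D z,\qquad\beta:=\max_{[0,1]}f'>0.$$
After dilating the space variable and decreasing $\gamma$, we may assume that $j(10)>0$. Throughout this section, $c$ and $C$ denote positive constants that depend only on $N$, $J$ and $f$. By \eqref{thin}, $T(r)\le Ce^{-r^\gamma}$.

\begin{lemma}\label{L:scale}
Let $\lambda\in(0,1)$ and $M\ge1$. There are pairs $(d,R)$, with $d\ge10$ and $R$ arbitrarily large, such that
\begin{equation}\label{scale}
R\ge Md^2,\qquad R^2\,T(d)\le1,\qquad R^2j(\lambda d)\ge M.
\end{equation}
If $J$ is compactly supported, every large enough $R$ occurs in such a pair.
\end{lemma}

\begin{proof}
If $J$ is compactly supported, take $d=\sup\{r\,;\ j(r)>0\}$. Then $T(d)=0<j(\lambda d)$, and the conclusion follows.

Otherwise $T>0$ everywhere. We claim that $j(\lambda d)\ge MT(d)$ for some arbitrarily large $d$. If not, then for all $d$ greater than some $d_0\ge1$,
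$$T(\lambda d)\le T(d)+|B_d|\,j(\lambda d)\le(1+M|B_1|)\,d^N\,T(d).$$
Iteration gives $-\log T(\lambda^{-k}d_0)=O(k^2)$ as $k\to+\infty$, which contradicts $T(r)\le Ce^{-r^\gamma}$. This proves the claim. For such a $d$, large enough, $R:=T(d)^{-1/2}$ satisfies \eqref{scale}.
\end{proof}

The parameters are chosen in the following order.
\begin{enumerate}
\item[(a)] The number $\sigma\in(0,1/4]$ is small in terms of $N$, $J$ and $f$. It will be fixed in Section~\ref{S:end}. We set $\lambda:=1-\sigma^2/2$.
\item[(b)] The number $\mu\in(0,\sigma^2/2]$ is small in terms of $\sigma$, $N$ and $J$, as required in Lemma~\ref{L:geom}. We set $n:=\lceil\sigma^{-2}\mu^{1-N}\rceil$.
\item[(c)] The number $M\ge n^3\mu^{-2N}$ is so large that the conditions $d\ge10$ and $R\ge Md^2$ imply
\begin{equation}\label{large}
\sigma^2R\ge1,\qquad\frac{d+n+2}R\le\frac\pi2,\qquad R\sin\frac{d+\mu}R\ge d,\qquad R^2T(2R)\le\sigma^2.
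\end{equation}
\item[(d)] The pair $(d,R)$ is given by Lemma~\ref{L:scale}, with $R$ large.
\end{enumerate}

Let $S(s,a)$ be the open geodesic ball of $\Sp$ with radius $a/R$ and centre
$$\big(\cos(s/R),\sin(s/R),0,\dots,0\big).$$
For $1\le i\le n$, set $s_i:=d+2\mu+i-1$, and define
$$S_0:=S(-1,1),\qquad S_0':=S(-1,1-\mu),\qquad S_i:=S(s_i,\mu),\qquad S_i':=S(s_i,\mu/2).$$
The caps $S_0,\dots,S_n$ are disjoint, and any two of their points make an angle of at most $\pi/2$. The angle between a point of $S_0$ and a point of $S_i$, $i\ge1$, is at least $(d+\mu)/R$.

Set $r_0:=(1-\sigma)R$ and choose $\Phi\in C^\infty(\Sp,[r_0,4R])$ such that
$$\Phi=r_0\ \text{ in }\bigcup_{i=0}^nS_i',\qquad\Phi=4R\ \text{ outside }\bigcup_{i=0}^nS_i.$$
This defines the obstacle $K$ of Theorem~\ref{T:counter}. The channels are
$$X_i:=\{r\omega\,;\ \omega\in S_i,\ \Phi(\omega)<r\le4R\},\qquad0\le i\le n.$$
We call $X_0$ the wide channel and $Y:=X_1\cup\dots\cup X_n$ the comb, so that $\Omega=X_0\cup Y\cup\{|x|>4R\}$.

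For $r_0\le r<r'\le4R$, the parts of these sets lying in the shell $\Sigma=\{r\le|x|<r'\}$ satisfy
\begin{equation}\label{vol}
|X_0\cap\Sigma|\asymp r'-r,\qquad|X_i\cap\Sigma|\asymp\mu^{N-1}(r'-r)\ \ (i\ge1),\qquad|Y\cap\Sigma|\asymp\sigma^{-2}(r'-r),
\end{equation}
where $\asymp$ means equality up to factors depending only on $N$. We will also use the fact that, if $x,y\ne0$ make an angle $\alpha\le\pi/2$, then
\begin{equation}\label{dist}
(|x|\vee|y|)\sin\alpha\le|x-y|\le\big||x|-|y|\big|+(|x|\wedge|y|)\,\alpha.
\end{equation}

\begin{lemma}\label{L:geom}
We have $\inf_\Omega\JJ\ge c\mu^{N-1}$. Moreover, if $\mu$ is small enough in terms of $\sigma$, $N$ and $J$ only, then
\begin{equation}\label{slow}
\int_YJ(x-y)|x-y|^2\D y\le\sigma^6\quad\text{for all }x\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
If $|x|>4R$, then $\JJ(x)\ge1/2$. If $x\in X_i$, the set $\{r\omega\,;\ \omega\in S_i',\ |x|<r<|x|+1\}$ lies in $\Omega$ and has measure at least $c\mu^{N-1}$. By \eqref{dist} it is contained in $B_{10}(x)$. Since $j(10)>0$, the first assertion follows.

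By \eqref{dist}, the distance between $X_i$ and $X_{i'}$ is at least $c|i-i'|$ for $i,i'\ge1$. So a ball of radius $\rho\ge1$ meets at most $C\rho$ thin channels, and \eqref{vol} gives $|Y\cap B_\rho(x)|\le C\rho^2\mu^{N-1}$. The integral in \eqref{slow} is therefore at most
$$\int_{|z|\ge\rho}J(z)|z|^2\D z+\rho^2\sup\Big\{\int_EJ\,;\ |E|\le C\rho^2\mu^{N-1}\Big\}.$$
We choose $\rho$ large and then $\mu$ small. Neither choice depends on $n$, $d$ or $R$.
\end{proof}

\subsection{A Poincar\'e inequality at the bottom of the comb}

Set $\ell:=\lfloor(\sigma-\sigma^2)R\rfloor$ and $I:=Y\cap B_{r_0+\ell}$. By \eqref{large} and \eqref{vol},
\begin{equation}\label{I}
2\le\frac{\sigma R}2\le\ell\le\sigma R,\qquad(1-2\sigma^2)R\le r_0+\ell\le(1-\sigma^2)R,\qquad|I|\asymp\frac R\sigma.
\end{equation}
For measurable sets $E,F\subset\Omega$, we write
$$Q(v;E,F):=\int_E\int_FJ(x-y)\big(v(x)-v(y)\big)^2\D x\,\D y,\qquad Q(v):=Q(v;\Omega,\Omega).$$

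\begin{lemma}\label{L:poinc}
There is $C_1>0$, depending only on $N$ and $J$, such that every measurable $v:\Omega\to[0,1]$ satisfies
$$\int_I\big(v-\langle v\rangle_I\big)^2\le C_1R^2Q(v).$$
\end{lemma}

\begin{proof}
For bounded sets $E,F\subset\Omega$ of positive measure, set
$$\Delta(E,F):=\Big(\frac1{|E||F|}\int_E\int_F\big(v(x)-v(y)\big)^2\D x\,\D y\Big)^{1/2}.$$
By Minkowski's inequality, $\Delta$ satisfies the triangle inequality. If $|x-y|\le\rho$ in $E\times F$ and $j(\rho)>0$, then
\begin{equation}\label{link}
\Delta(E,F)^2\le\frac{Q(v;E,F)}{j(\rho)|E||F|}.
\end{equation}
For $1\le q\le\ell$, define the layers and the cells
$$\Omega_q:=\{x\in\Omega\,;\ r_0+q-1\le|x|<r_0+q\},\qquad X_{i,q}:=X_i\cap\Omega_q.$$

\medskip\noindent\emph{Step 1: along the wide channel.}
We have $|X_{0,q}|\ge c$, and $|x-y|\le4$ in $X_{0,q}\times X_{0,q+1}$. The triangle inequality, the Cauchy--Schwarz inequality and \eqref{link} give, for every $q$,
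\begin{equation}\label{along}
\Delta(X_{0,q},X_{0,1})^2\le\Big(2\sum_{k=1}^{\ell-1}\Delta(X_{0,k},X_{0,k+1})\Big)^2\le C\ell\,Q(v).
\end{equation}
The factor $2$ takes care of the case $q=1$.

\medskip\noindent\emph{Step 2: across a layer.}
Let $E_q$ and $F_q$ be the sets of points $r\omega$ with $0<r-(r_0+q-1)<\mu$ and, respectively, $\omega\in S(-2\mu,\mu)\subset S_0'$ and $\omega\in S_1'$. Then $E_q\subset X_{0,q}$ and $F_q\subset X_{1,q}$. By \eqref{dist} and \eqref{I}, for $x\in E_q$ and $y\in F_q$,
$$|x-y|\le\mu+(1-\sigma^2)(d+6\mu)\le(1-\sigma^2)d+7\mu\le\lambda d,$$
where we used $\mu\le\sigma^2/2$ and $d\ge10$. For $1\le i\le n$, consider the chain
$$X_{i,q},\ X_{i-1,q},\ \dots,\ X_{1,q},\ F_q,\ E_q,\ X_{0,q}.$$
It has at most $n+2$ links. All its sets lie in $\Omega_q$ and have measure at least $c\mu^N$. For each link other than $(F_q,E_q)$, points of the two sets are at distance at most $4\le\lambda d$. Hence, by \eqref{link},
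\begin{equation}\label{across}
\Delta(X_{i,q},X_{0,q})^2\le\frac{Cn^2}{\mu^{2N}j(\lambda d)}\,Q(v;\Omega_q,\Omega_q).
\end{equation}

\medskip\noindent\emph{Step 3: summation.}
The cells $X_{i,q}$ with $i\ge1$ form a partition of $I$ and have measure at most $C$. By Jensen's inequality, \eqref{along} and \eqref{across},
\begin{align*}
\int_I\big(v-\langle v\rangle_I\big)^2\le\int_I\big(v-\langle v\rangle_{X_{0,1}}\big)^2&\le\sum_{i=1}^n\sum_{q=1}^\ell|X_{i,q}|\,\Delta(X_{i,q},X_{0,1})^2\\
&\le C\Big(|I|\,\ell+\frac{n^3}{\mu^{2N}j(\lambda d)}\Big)Q(v).
\end{align*}
Here $|I|\,\ell\le CR^2$ by \eqref{I}, and $n^3\mu^{-2N}\le M\le R^2j(\lambda d)$ by \eqref{scale}. None of the constants in this proof involves $f$.
\end{proof}

\subsection{An energy barrier}

We now set
\begin{equation}\label{eps}
\eps:=\frac1{2\beta C_1R^2},\qquad\E(v):=\frac14Q(v)+\eps\int_\Omega W(v).
\end{equation}
By Lemma~\ref{L:geom}, we may take $R$ so large that
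\begin{equation}\label{conv}
2\eps\beta<\inf_\Omega\JJ.
\end{equation}
By \eqref{bist}, we have $W(s)\ge c(1-s)^2$ in $[0,1]$ and $W(\theta)>W(0)$.

\begin{lemma}\label{L:lower}
If $v:\Omega\to[0,1]$ is measurable and $\langle v\rangle_I=\theta$, then $\E(v)\ge\eps|I|\,W(\theta)$.
\end{lemma}

\begin{proof}
Since $W'(\theta)=0$ and $W''\ge-\beta$, we have $W(s)\ge W(\theta)-\frac\beta2(s-\theta)^2$ in $[0,1]$. As $W\ge0$, Lemma~\ref{L:poinc} and \eqref{eps} give
$$\E(v)\ge\frac14Q(v)+\eps|I|\,W(\theta)-\frac{\eps\beta}2\,C_1R^2Q(v)=\eps|I|\,W(\theta).\qedhere$$
\end{proof}

\begin{lemma}\label{L:upper}
There is a measurable $v_0:\Omega\to[0,1]$, equal to $0$ in $I$, such that
$$\E(v_0)\le\eps|I|\,W(0)+\frac CR.$$
\end{lemma}

\begin{proof}
Let $\zeta(t):=t^+\wedge1$ and define
$$v_0(x):=\zeta\Big(\frac{|x|-R}R\Big)\ \text{ in }X_0,\qquad v_0(x):=\zeta\Big(\frac{|x|-R}{\sigma^2R}\Big)\ \text{ in }Y,\qquad v_0(x):=1\ \text{ if }|x|>4R.$$
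Thus $v_0=0$ where $|x|\le R$ and $v_0=1$ where $|x|\ge2R$.

Outside $I$, the function $W(v_0)$ vanishes except in $X_0$ and in the part of $Y$ where $(1-2\sigma^2)R\le|x|\le(1+\sigma^2)R$. By \eqref{vol}, both sets have measure at most $CR$. Hence
$$\eps\int_\Omega W(v_0)\le\eps|I|\,W(0)+C\eps R\le\eps|I|\,W(0)+\frac CR.$$

It remains to estimate $Q(v_0)$. Recall that $|X_0|\le CR$ and $|Y|\le C\sigma^{-2}R$. The Lipschitz bounds on $v_0$ and \eqref{slow} give
$$Q(v_0;X_0,X_0)\le\frac{|X_0|}{R^2}\int_{\R^N}J(z)|z|^2\D z\le\frac CR,\qquad Q(v_0;Y,Y)\le\frac{|Y|\,\sigma^6}{\sigma^4R^2}\le\frac CR.$$
Next, let $x\in X_0$ and $y\in Y$ satisfy $v_0(x)\ne v_0(y)$. Then $|x|\vee|y|>R$, so that $|x-y|\ge R\sin((d+\mu)/R)\ge d$ by \eqref{dist} and \eqref{large}. By \eqref{scale},
$$Q(v_0;X_0,Y)\le|X_0|\,T(d)\le\frac CR.$$
Finally, if $|y|>4R$ and $v_0(x)\ne v_0(y)$, then $|x-y|\ge2R$. By \eqref{large},
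$$Q\big(v_0;\Omega,\{|y|>4R\}\big)\le\big(|X_0|+|Y|\big)\,T(2R)\le\frac CR.$$
Adding these bounds gives $Q(v_0)\le C/R$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:counter}}\label{S:end}

By \eqref{I} and \eqref{eps}, we have $\eps|I|\,(W(\theta)-W(0))\ge c/(\sigma R)$. Neither this constant $c$ nor the constant $C$ of Lemma~\ref{L:upper} depends on $\sigma$. We fix $\sigma$ so small that $c/\sigma>C$. Then
\begin{equation}\label{gap}
\E(v_0)<\eps|I|\,W(\theta).
\end{equation}

\medskip\noindent\emph{Step 1: a constrained minimiser.}
We minimise $\E$ over the measurable functions $v:\Omega\to[0,1]$ with $\langle v\rangle_I\le\theta$. This class contains $v_0$ and is sequentially compact for the weak-$*$ topology of $L^\infty(\Omega)$. So it suffices to check that $\E$ is sequentially lower semicontinuous on it.

Set $U_\rho:=\Omega\cap B_\rho$. Then $\E$ is the supremum over $\rho>0$ of the functionals
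\begin{align*}
\frac14Q(v;U_\rho,\Omega)+\eps\int_{U_\rho}W(v)&=\int_{U_\rho}\Big(\frac14\JJ v^2+\eps W(v)\Big)+\frac14\int_\Omega(J*\one_{U_\rho})\,v^2\\
&\quad-\frac12\int_{U_\rho}v\,\big(J*(v\one_\Omega)\big).
\end{align*}
On the right-hand side, the first integrand is convex in $v$ by \eqref{conv}, and the second is convex with an integrable weight. These two terms are therefore lower semicontinuous. The third term is continuous, because weak-$*$ convergence of $v_k$ implies bounded pointwise convergence of $J*(v_k\one_\Omega)$. Hence a minimiser $u$ exists.

\medskip\noindent\emph{Step 2: the equation.}
By Lemma~\ref{L:lower} and \eqref{gap}, we have $\langle u\rangle_I<\theta$. So, for every bounded measurable $Z\subset\Omega$, small variations of $u$ in the directions $(1-u)\one_Z$ and $-u\one_Z$ are admissible. By \eqref{var}, the function $Lu+\eps f(u)$ is a.e.\ non-positive in $\{u<1\}$ and a.e.\ non-negative in $\{u>0\}$. Since $f(0)=f(1)=0$, it is also non-positive in $\{u=1\}$ and non-negative in $\{u=0\}$. Thus $Lu+\eps f(u)=0$ a.e.\ in $\Omega$.

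\medskip\noindent\emph{Step 3: conclusion.}
By \eqref{conv}, the nonlinearity $\eps f$ satisfies \eqref{flat}. So $u$ has a uniformly continuous representative in $\overline\Omega$, and the equation holds there at every point. Since $\E(u)<+\infty$ and $W(s)\ge c(1-s)^2$, we have $1-u\in L^2(\Omega)$. Together with uniform continuity, this gives $u(x)\to1$ as $|x|\to+\infty$. Moreover $\min u\le\langle u\rangle_I<\theta$.

By Lemma~\ref{L:scale} and \eqref{eps}, $\eps$ can be taken arbitrarily small, and it can be any small enough number when $J$ is compactly supported. This completes the proof of Theorem~\ref{T:counter}.\qed

\end{document}
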